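\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\vecr}{\mathbf{r}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\vecd}{\mathbf{d}}
\newcommand{\vecR}{\mathbf{R}}
\newcommand{\vecZero}{\mathbf{0}}
\newcommand{\vecOne}{\mathbf{1}}
\newcommand{\vecBeta}{\bm{\beta}}
\renewcommand{\paragraph}[1]{\medskip \noindent \textsf{\textbf{#1}} $\,$}

\title{Fractional Claims Trades from a Single Fixed Point}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Design and analysis of algorithms}
\keywords{Financial Networks, Claims Trades, Default Cost, Fixed Points}
\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
A distressed bank $v$ can raise cash by selling fractions of its claims to another bank $w$. Such a trade is creditor-positive if the assets of $v$ grow and those of $w$ stay the same. For Eisenberg-Noe networks with default cost, Hoefer, Huth, and Wilhelmi (2025) showed how to find, in polynomial time, a trade that is at least as good for every bank as all creditor-positive trades. They construct a hierarchy of default sets and solve a family of linear programs on each of its levels.

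We give a short, self-contained proof of this theorem. The trade can be read off from the greatest fixed point of one monotone map, which differs from the usual clearing map only in the coordinates of $v$ and $w$. The classical fictitious default algorithm, with a one-variable search added to each round, finds this fixed point. The same argument covers donations, single claims, and multiple claims. It needs no linear programming, and the algorithm is strongly polynomial.
\end{abstract}

\section{Introduction}
When a bank cannot pay its debts, its creditors lose income and may fail in turn. One way to contain this process without public money is a \emph{claims trade}. The distressed bank $v$ sells some of its claims to a buyer $w$ and uses the proceeds to pay its own debts. The buyer can afford to pay more than the claims will yield, provided that the difference comes back to it through the network.

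Hoefer, Huth, and Wilhelmi~\cite{HHW25} study fractional trades of this kind in the model of Eisenberg and Noe~\cite{EN01} with default cost~\cite{RV13}. Their benchmark is the class of \emph{creditor-positive} trades, which raise the assets of $v$ and leave those of $w$ unchanged. Their main theorem says that, if such a trade exists, one can compute in polynomial time a trade that is at least as good for every bank as each trade in the class. This is Theorem~6 of~\cite{HHW25} for a single claim, and Theorem~8 for multiple claims of $v$.

There are two obstacles. Default cost makes payments discontinuous, and the payment on a traded claim is a product of two unknowns, the traded fraction and the recovery rate of the debtor. The proof in~\cite{HHW25} first builds a \emph{default hierarchy}, which lists the insolvent banks for every possible asset level of $v$. This requires repeated clearing computations, a graph search for banks on the verge of default, and a linear program for each breakpoint. A normal form for trades, a case distinction, and a change of variables then yield several linear programs per level. For multiple claims, these are solved again for each candidate ordering of the claims and each choice of a fractionally traded claim.

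\paragraph{Contribution and Outline.}
We prove the theorem by finding the payments first and the trade afterwards. Once the recovery rates are fixed, a trade merely transfers money between $w$ and $v$. The transfer to $v$ is limited by what any trade can deliver and by what $w$ can spare. We modify the clearing map so that $v$ always receives the smaller of these two amounts, while $w$ keeps its pre-trade payments.

The key observation is that this map is monotone. The deliverable transfer does fall when the debtors of $v$ recover. However, its sum with the ordinary income of $v$ is the maximum, over all trades, of the post-trade income of $v$, and a maximum of monotone functions is monotone. Hence the map has a greatest fixed point. This point dominates the clearing state of every creditor-positive trade, and a greedily chosen trade supports it. Since we need only this one point, there is no hierarchy to build and no list of candidate trades to compare.

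Section~\ref{sec:model} contains the model and two elementary lemmas. We derive the trade from the fixed point in Section~\ref{sec:trade} and compute the fixed point in Section~\ref{sec:fixed}. The result is slightly stronger than the one in~\cite{HHW25}: any subset of the claims of $v$ may be offered, no creditor-positive trade has to exist, and the running time is strongly polynomial. We do not revisit the separate results of~\cite{HHW25} on trading outgoing edges.

\paragraph{Related Work.}
Claims trades were formalized by Hoefer, Ventre, and Wilhelmi~\cite{HVW24}, who trade whole claims and relate them to the debt swaps of Papp and Wattenhofer~\cite{PW21}. Besting, Hoefer, and Huth~\cite{BHH26} compute clearing states for piecewise-linear payment rules. They also optimize the trade of one claim under \emph{minimal} clearing without default cost, which is a different problem from ours.

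The closest work is~\cite{HHW25}, which contains the only earlier proof of the theorem that we know. We invoke none of its results, but we reuse three of its ideas. The first is to freeze the payments of $w$ and treat those of $v$ as a parameter. The second is to buy claims in order of recovery rate (Lemma~10 there, with the knapsack view going back to~\cite{HVW24}). The third is to bound the number of orders by counting crossings of lines. The outer loop of our algorithm is the fictitious default algorithm of~\cite{EN01,RV13}, and Lemma~\ref{lem:compare} is a version of the standard fact that its linear systems are nonsingular with nonnegative inverse. What is new is the reduction of the whole optimization problem to one monotone map.

\section{Model and Preliminaries}
\label{sec:model}
Vectors are compared coordinatewise, ``monotone'' means non-decreasing, and $y^+ = \max\{y,0\}$. We use Tarski's theorem~\cite{Tarski55} in the following form: \emph{a monotone map $\Psi : [0,1]^V \to [0,1]^V$ has a greatest fixed point, and every $\vecr$ with $\vecr \le \Psi(\vecr)$ is at most this fixed point.}

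\subsection{Claims Trades and Donations}

\paragraph{Network Model.}
The model is that of~\cite{HHW25}, written in terms of recovery rates. A network $\calF$ has a set $V$ of $n$ banks. Bank $b$ holds external assets $a_b^x \ge 0$ and owes $\ell_{(b,c)} \ge 0$ to bank $c$. The pairs with positive liability are the \emph{edges} or \emph{claims}, and $L_b = \sum_c \ell_{(b,c)}$. Default cost is given by a factor $\delta \in [0,1]$, where $\delta = 1$ means no cost. All input numbers are rational.

If every bank $c$ pays the fraction $r_c$ of its debts, the \emph{income} of $b$ is
\[
    g_b(\vecr) = a_b^x + \sum_{c \in V} \ell_{(c,b)}\, r_c .
\]
With income $y \ge 0$, bank $b$ is \emph{solvent} if $y \ge L_b$ and \emph{in default} otherwise. Its \emph{assets} and its \emph{recovery rate} are, respectively,
\[
    A_b(y) = \begin{cases} y & \text{if } y \ge L_b,\\ \delta y & \text{otherwise,}\end{cases}
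    \qquad\qquad
    f_b(y) = \begin{cases} 1 & \text{if } y \ge L_b,\\ \delta y/L_b & \text{otherwise.}\end{cases}
\]
Both functions are monotone. The assets determine the recovery rate, since $f_b = \min\{1, A_b/L_b\}$ if $L_b > 0$ and $f_b = 1$ if $L_b = 0$. For $z \in [0,1]$ and $y \ge 0$ we have
\begin{equation}
    \label{eq:afford}
    z \le f_b(y) \quad\Longleftrightarrow\quad y \ge L_b \ \text{ or } \ L_b z \le \delta y .
\end{equation}
The \emph{clearing state} $\vecr^0$ of $\calF$ is the greatest fixed point of the \emph{clearing map} $\vecr \mapsto (f_b(g_b(\vecr)))_{b \in V}$ on $[0,1]^V$. It yields the assets $a_b = A_b(g_b(\vecr^0))$, and it can be computed by solving at most $n$ systems of linear equations~\cite{EN01,RV13}.

\paragraph{Claims Trades.}
Fix a \emph{creditor} $v$, a \emph{buyer} $w \ne v$, and a set of \emph{offered} claims $(u_1,v),\ldots,(u_k,v)$ with $u_i \neq w$. Let $\ell_i = \ell_{(u_i,v)}$. A \emph{trade} consists of fractions $\vecBeta \in [0,1]^k$ and a \emph{return} $\rho$ with\footnote{In~\cite{HHW25} the return is written as $\sum_i \alpha_i \beta_i \ell_i$ with haircut rates $\alpha_i \in [0,1]$. This gives the same range of returns, and only the total affects the network.}
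\[
    0 \le \rho \le \min\Big\{a_w^x,\ \sum_i \beta_i \ell_i\Big\} .
\]
It moves liability $\beta_i \ell_i$ from $(u_i,v)$ to $(u_i,w)$ for each $i$, and it moves external assets $\rho$ from $w$ to $v$. All $L_b$ remain unchanged. The trade is \emph{at face value} if $\rho = \sum_i \beta_i \ell_i$, and \emph{empty} if $\vecBeta = \vecZero$. A \emph{single trade} is the case $k=1$. For a \emph{multi-trade of incoming edges}, all claims of $v$ on banks other than $w$ are offered.

We write $g'_b$, $\vecr'$, and $a'_b$ for the income functions, the clearing state, and the assets after a trade. The trade is \emph{creditor-positive} if $a'_v > a_v$ and $a'_w = a_w$. A creditor-positive trade is \emph{optimal} if it maximizes $a'_v$ among all such trades. Each $g'_b$ is monotone, being an income function of a network. Moreover, $g'_b = g_b$ for $b \ne v,w$, and
\begin{equation}
    \label{eq:transfer}
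    g'_v = g_v + \tau, \qquad g'_w = g_w - \tau, \qquad \text{where } \tau(\vecr) = \rho - \sum_i \beta_i \ell_i\, r_{u_i}.
\end{equation}
We call $\tau(\vecr)$ the \emph{net transfer} of the trade at $\vecr$.

\paragraph{Example.}
Consider the following variant of an example in~\cite{HHW25}. There are edges $(u,v)$ and $(v,w)$ of liability $6$, and $a_u^x = 2$, $a_v^x = 0$, $a_w^x = 3$, $\delta = 1$. Then $r^0_u = 1/3$, $a_v = 2$, and $a_w = 5$. If $w$ buys half of $(u,v)$ at face value, it pays $3$ and collects $1$, a net transfer of $2$. Bank $v$ passes this amount back to $w$, so $a'_v = 4$ and $a'_w = 5$.

\paragraph{Donations.}
In a \emph{donation}, $w$ gives an amount $\rho \in [0,a_w^x]$ to $v$ and gets no claim in exchange. As in~\cite{HHW25,BHH26}, we treat it as a single trade. The offered claim has liability $a_w^x$, and its debtor is a new bank that has no income and therefore never pays.

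\subsection{Structural Preliminaries}

For $\vecr \in [0,1]^V$, let $T(\vecr)$ be the largest net transfer at $\vecr$ of any trade. A \emph{greedy trade for $\vecr$} buys the offered claims at face value in non-decreasing order of $r_{u_i}$, with ties broken arbitrarily, until $a_w^x$ is spent or no claim is left.

\begin{lemma}
    \label{lem:greedy}
    Every greedy trade for $\vecr$ has net transfer $T(\vecr) \ge 0$ at $\vecr$. The function $g_v + T$ is monotone.
\end{lemma}
\begin{proof}
    If $\rho < \sum_i \beta_i \ell_i$, we can scale $\vecBeta$ down until equality holds, and $\tau(\vecr)$ does not decrease. So $T(\vecr)$ is the maximum of $\sum_i \beta_i \ell_i (1 - r_{u_i})$ subject to $\sum_i \beta_i \ell_i \le a_w^x$. This is a fractional knapsack problem with profits $1 - r_{u_i} \ge 0$ per unit, which the greedy rule solves. By~\eqref{eq:transfer}, $g_v + T$ is the pointwise maximum of the monotone functions $g'_v$ over all trades.
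\end{proof}

A bank $b$ in default obeys the linear equation $\Delta_b(\vecr) = 0$, where
\[
    \Delta_b(\vecy) = L_b\, y_b - \delta\, g_b(\vecy) \qquad \text{for } \vecy \in \R^V .
\]
The second lemma compares solutions of such equations. It concerns only the pre-trade network.

\begin{lemma}
    \label{lem:compare}
    Let $D$ be a set of banks in default at $\vecr^0$, and let $\vecy, \vecy' \in \R^V$. If $y_b \le y'_b$ for all $b \notin D$ and $\Delta_b(\vecy) \le \Delta_b(\vecy')$ for all $b \in D$, then $\vecy \le \vecy'$. In particular, the system $\Delta_b(\vecy) = 0$, $b \in D$, is nonsingular in the unknowns $(y_b)_{b \in D}$.
\end{lemma}
\begin{proof}
    The vector $\vecd = (\vecy - \vecy')^+$ vanishes outside $D$. For $b \in D$, the hypothesis gives $L_b (y_b - y'_b) \le \delta \sum_c \ell_{(c,b)} (y_c - y'_c)$, and hence $L_b d_b \le \delta \sum_c \ell_{(c,b)} d_c$. Also, $r^0_b < 1$ and $\Delta_b(\vecr^0) = 0$ for $b \in D$. For small $\varepsilon > 0$, the vector $\vecr = \vecr^0 + \varepsilon \vecd$ therefore lies in $[0,1]^V$ and has $\Delta_b(\vecr) \le 0$ for $b \in D$. Thus $r_b \le f_b(g_b(\vecr))$ holds on $D$ by~\eqref{eq:afford}, and outside $D$ by monotonicity. Tarski's theorem gives $\vecr \le \vecr^0$, so $\vecd = \vecZero$.

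    Applying this in both directions shows that, with the coordinates outside $D$ fixed, the affine map $(y_b)_{b \in D} \mapsto (\Delta_b(\vecy))_{b \in D}$ is injective.
\end{proof}

\section{Single Trades and Multi-Trades of Incoming Edges}
\label{sec:incoming}
We now prove the main theorem. It contains Theorems~6 and~8 of~\cite{HHW25}.

\begin{theorem}
    \label{thm:main}
    There is a strongly polynomial algorithm that takes a network with any $\delta \in [0,1]$, banks $v$ and $w$, and a set of offered claims of $v$, and returns a trade whose post-trade assets $\hat a_b$ have the following property. For every trade with $a'_w = a_w$, in particular for the empty trade and every creditor-positive trade,
    \[
        \hat a_b \ge a'_b \qquad \text{for all } b \in V .
    \]
\end{theorem}

\subsection{Computing the Trade from a Fixed Point}
\label{sec:trade}
Let $\theta$ be the least income $y \ge 0$ with $A_w(y) \ge a_w$. Explicitly, $\theta = g_w(\vecr^0)$ if $a_w > 0$, and $\theta = 0$ otherwise. In both cases $A_w(\theta) = a_w$, and so $f_w(\theta) = r^0_w$. For $\vecr \in [0,1]^V$ define
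\[
    t(\vecr) = \min\big\{\, T(\vecr),\ (g_w(\vecr) - \theta)^+ \big\}
    \qquad \text{and} \qquad
    G(\vecr) = g_v(\vecr) + t(\vecr).
\]
Thus $t(\vecr)$ is the largest transfer that a trade can deliver and $w$ can spare. Our modified clearing map $\Phi : [0,1]^V \to [0,1]^V$ is
\[
    \Phi_v(\vecr) = f_v(G(\vecr)), \qquad
    \Phi_w(\vecr) = r^0_w, \qquad
    \Phi_b(\vecr) = f_b(g_b(\vecr)) \quad \text{for } b \ne v,w .
\]
The function $G$ is the minimum of $g_v + T$ and $g_v + (g_w - \theta)^+$, so it is monotone by Lemma~\ref{lem:greedy}. Hence $\Phi$ is monotone and has a greatest fixed point $\vecr^*$.

Take a greedy trade for $\vecr^*$ and multiply its fractions and its return by $t(\vecr^*)/T(\vecr^*) \in [0,1]$, or by $0$ if $T(\vecr^*) = 0$. The result is a trade at face value with net transfer $t(\vecr^*)$ at $\vecr^*$. We call it the \emph{scaled trade} and denote its clearing state and assets by $\hat\vecr$ and $\hat a_b$.

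\begin{proposition}
    \label{prop:trade}
    We have $\vecr^0 \le \vecr^*$, and the scaled trade has the property stated in Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
    Consider any trade with $a'_w = a_w$. It satisfies
    \begin{equation}
        \label{eq:benchmark}
        r'_w = r^0_w \qquad \text{and} \qquad g_w(\vecr') - \tau(\vecr') \ge \theta .
    \end{equation}
    Since also $\tau(\vecr') \le T(\vecr')$, we get $\tau(\vecr') \le t(\vecr')$, that is, $g'_v(\vecr') \le G(\vecr')$. Hence $r'_v \le \Phi_v(\vecr')$, while $r'_b = \Phi_b(\vecr')$ for all $b \ne v$. Tarski's theorem gives $\vecr' \le \vecr^*$. For the empty trade this reads $\vecr^0 \le \vecr^*$, which implies $g_w(\vecr^*) \ge g_w(\vecr^0) \ge \theta$.

    Now perform the scaled trade and evaluate the incomes at $\vecr^*$. By~\eqref{eq:transfer}, they are
    \[
        G(\vecr^*) \ \text{ for } v, \qquad
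        g_w(\vecr^*) - t(\vecr^*) \ge \theta \ \text{ for } w, \qquad
        g_b(\vecr^*) \ \text{ for } b \ne v,w .
    \]
    So the post-trade clearing map sends $\vecr^*$ to a vector that is at least $\Phi(\vecr^*) = \vecr^*$, and Tarski's theorem gives $\hat\vecr \ge \vecr^*$. The incomes at $\hat\vecr$ are therefore at least the displayed ones. With $\vecr^* \ge \vecr'$ we conclude
    \begin{align*}
        \hat a_v &\ge A_v(G(\vecr')) \ge A_v(g'_v(\vecr')) = a'_v, \\
        \hat a_w &\ge A_w(\theta) = a'_w, \\
        \hat a_b &\ge A_b(g_b(\vecr')) = a'_b \qquad \text{for } b \ne v,w. \qedhere
    \end{align*}
\end{proof}

\subsection{Computing the Fixed Point}
\label{sec:fixed}
Algorithm~\ref{alg:fixed} approaches $\vecr^*$ from above. It maintains a set $D \subseteq V \setminus \{v,w\}$ of banks known to be in default, and it lets the remaining banks of $V \setminus \{v,w\}$ pay in full. All recovery rates are then affine functions of the rate $z$ of $v$. The algorithm picks the largest rate that $v$ can sustain and checks for new defaults.

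\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Computing $\vecr^*$} \label{alg:fixed}
$D \gets \emptyset$, \ $r_w \gets r^0_w$, \ $r_b \gets 1$ for all $b \ne w$\;
\Repeat{$N = \emptyset$}{
    solve $\Delta_b(\vecR(z)) = 0$ for $b \in D$, where $R_v(z) = z$ and $R_b(z) = r_b$ for $b \notin D \cup \{v\}$\label{line:solve}\;
    $\bar z \gets \max\{ z \in [0,r_v] \mid z \le \Phi_v(\vecR(z)) \}$\label{line:search}\;
    $\vecr \gets \vecR(\bar z)$\;
    $N \gets \{ b \notin D \cup \{v,w\} \mid g_b(\vecr) < L_b \}$, \ $D \gets D \cup N$\;
}
\Return{$\vecr$}
\end{algorithm}

\begin{proposition}
    \label{prop:fixed}
    Algorithm~\ref{alg:fixed} computes $\vecr^*$ in strongly polynomial time.
\end{proposition}
\begin{proof}
    By construction, we always have $r_w = r^0_w$ and $r_b = 1$ for $b \notin D \cup \{v,w\}$. We show that each round starts and ends with
    \begin{equation}
        \label{eq:invariant}
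        \vecr^* \le \vecr \le \vecOne, \qquad \text{and} \qquad g_b(\vecr) < L_b, \quad \Delta_b(\vecr) \ge 0 \quad \text{for all } b \in D .
    \end{equation}

    \paragraph{Correctness.}
    The invariant holds initially. Suppose it holds at the start of a round. Since $\vecr^0 \le \vecr^* \le \vecr$, every $b \in D$ is in default at both $\vecr^0$ and $\vecr^*$. So Lemma~\ref{lem:compare} applies to $D$, and line~\ref{line:solve} has a unique solution $\vecR(z)$, which is affine in $z$. For $b \in D$ we have
    \[
        \Delta_b(\vecZero) \le 0 = \Delta_b(\vecR(z)) = \Delta_b(\vecr^*) \le \Delta_b(\vecr),
    \]
    so the lemma also gives
    \[
        \vecZero \le \vecR(z) \le \vecr \quad \text{for } z \in [0,r_v],
        \qquad \text{and} \qquad
        \vecr^* \le \vecR(z) \quad \text{for } z \ge r^*_v .
    \]
    In particular, $r^*_v = \Phi_v(\vecr^*) \le \Phi_v(\vecR(r^*_v))$. The set in line~\ref{line:search} thus contains $r^*_v$, and we will see below that it has a maximum. Hence $\bar z \ge r^*_v$ and $\vecr^* \le \vecR(\bar z) \le \vecr$. After the update, the old members of $D$ are still in default and have $\Delta_b(\vecr) = 0$. The new members are in default and have $\Delta_b(\vecr) = L_b - \delta g_b(\vecr) > 0$. This proves~\eqref{eq:invariant}.

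    The set $D$ grows in every round but the last, so there are fewer than $n$ rounds. At the end, $r_b \le \Phi_b(\vecr)$ holds for every bank: for $v$ by the choice of $\bar z$, for $w$ by definition, for $b \in D$ by $\Delta_b(\vecr) = 0$ and~\eqref{eq:afford}, and for the others because they are solvent. Tarski's theorem gives $\vecr \le \vecr^*$, and so $\vecr = \vecr^*$.

    \paragraph{Computing $\bar z$.}
    Two distinct affine functions agree in at most one point. The crossings of $R_{u_1}(z),\ldots,R_{u_k}(z)$ therefore cut $[0,r_v]$ into at most $\binom{k}{2} + 1$ closed intervals. On each of them, the greedy trade for the midpoint is greedy throughout, so $T(\vecR(z))$ is an explicit affine function by Lemma~\ref{lem:greedy}. A constant number of further cuts per interval, for the positive part and the minimum in the definition of $t$, make $G(\vecR(z))$ affine as well. By~\eqref{eq:afford}, the condition in line~\ref{line:search} is
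    \[
        G(\vecR(z)) \ge L_v \qquad \text{or} \qquad L_v z \le \delta\, G(\vecR(z)).
    \]
    On each closed piece these are two weak linear inequalities in the single variable $z$. So the maximum exists, and we find it by inspecting all pieces.

    \paragraph{Running Time.}
    A round consists of one Gaussian elimination, which is strongly polynomial~\cite{Edmonds67}, and $O(k^2)$ greedy computations. This amounts to $O(n^4 \log n)$ arithmetic operations in total. The coefficients of $\vecR$ depend only on the input, $r_w^0$, and $D$. The value $\bar z$ is either $0$, the previous $r_v$, or the root of one linear equation formed from the input and these coefficients. Encoding lengths therefore stay polynomial and do not accumulate over the rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Compute $\vecr^0$ and $\theta$, run Algorithm~\ref{alg:fixed}, and return the scaled trade. Propositions~\ref{prop:trade} and~\ref{prop:fixed} give the claim.
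\end{proof}

In our example, $\theta = 5$ and $G(\vecr) = 6 r_u + \min\{3 - 3r_u, (6r_v - 2)^+\}$. The first round has $\bar z = 1$ and adds $u$ to $D$. The second has $R_u(z) = 1/3$ and $\bar z = 2/3$, and the algorithm stops. Here $t(\vecr^*) = T(\vecr^*) = 2$, so we obtain the trade with $\beta = 1/2$ and $\rho = 3$.

\section{Extensions and Open Problems}
The proof of the theorem is complete. We close with two consequences of the same argument and a question that it leaves open.

\paragraph{Networks without Default Cost.}
For $\delta = 1$, Corollaries~7 and~9 of~\cite{HHW25} provide an optimal trade that is itself creditor-positive. They rest on an impossibility result derived from debt swaps~\cite{PW21,HVW24}. Lemma~\ref{lem:compare} gives a direct proof.

\begin{corollary}
    Let $\delta = 1$. If $\hat a_v > a_v$, then the scaled trade is an optimal creditor-positive trade. Otherwise, no creditor-positive trade exists.
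\end{corollary}
\begin{proof}
    By Theorem~\ref{thm:main}, we have $\hat a_b \ge a_b$ for all $b$, and it suffices to show that $w$ is not in $D = \{b \mid \hat a_b > a_b\}$. Summing income minus payments over all banks gives
    \[
        \sum_b (a_b - L_b)^+ = \sum_b a_b^x = \sum_b (\hat a_b - L_b)^+ ,
    \]
    so the two outer sums agree term by term. Every $c \in D$ thus has $a_c < \hat a_c \le L_c$. It is in default at $\vecr^0$ and satisfies $\hat r_c > r^0_c$.

    Suppose $w \in D$. The scaled trade is at face value, so its net transfer at $\hat\vecr$ is nonnegative. For every $b \notin D$ we obtain $0 = \hat a_b - a_b \ge \sum_c \ell_{(c,b)} (\hat r_c - r^0_c)$. As $\hat\vecr \ge \vecr^0$, no edge leaves $D$. Then each $y_c$ with $c \in D$ has coefficient $L_c - \sum_{b \in D} \ell_{(c,b)} = 0$ in $\sum_{b \in D} \Delta_b(\vecy)$. This contradicts the nonsingularity in Lemma~\ref{lem:compare}.
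\end{proof}

\paragraph{Trades that Benefit the Buyer.}
With default cost, a trade may strictly improve both $v$ and $w$. For the banks $b \ne w$, the proof of Proposition~\ref{prop:trade} uses only property~\eqref{eq:benchmark} of the competing trade. If $w$ is solvent before the trade, then~\eqref{eq:benchmark} holds whenever $a'_w \ge a_w$. This yields the following statement.

\begin{corollary}
    If $w$ is solvent at $\vecr^0$, then the scaled trade simultaneously maximizes the assets of all banks other than $w$, among all trades with $a'_w \ge a_w$.
\end{corollary}

The problem of maximizing a joint objective such as $a'_v + a'_w$, posed in~\cite{HHW25}, is not settled by our argument. The map $\Phi$ gives $v$ everything that $w$ can spare and a trade can deliver, whereas a joint objective also has to decide how the two banks should share this amount.

\end{document}
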